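# Exact Relations between Raman Spectra and Bond-Angle Disorder in Amorphous Silicon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Since the work of Beeman, Tsu and Thorpe, the bond-angle spread $\Delta\theta$ of *a*-Si has been estimated from the width of the Raman transverse-optic (TO) peak, using lines fitted to computer models. The fits have similar slopes but very different offsets. We derive relations that need no fit. In the bond polarizability model, the integrated depolarized intensity of any four-coordinated network is $1-3\Theta^2$ times that of the crystal, for every interatomic potential. Here $\Theta$ is an explicit bond-angle average, equal to $\Delta\theta$ at leading order. For central forces the mean squared frequency obeys the same law, and we obtain the leading-order TO width with sharp bounds. For uncorrelated distortions the slope of the width is independent of ring statistics, and a Gaussian line shape gives 3.0–4.2 cm$^{-1}$ per degree. No width law holds for all networks: two networks with identical bond lengths and bond-angle distributions can have widths of different order in $\Delta\theta$.

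## I. Introduction

The spread in bond angle is the usual measure of disorder in *a*-Si. Diffraction gives it only with difficulty, so it is commonly inferred from the Raman TO peak near 480 cm$^{-1}$, which broadens as the disorder grows.

Several calibrations exist [1–4]. Let $\Gamma/2$ be the half-width on the high-frequency side of the peak, in cm$^{-1}$, with $\Delta\theta$ in degrees. Beeman, Tsu and Thorpe [2] proposed $\Gamma/2=3\Delta\theta+7.5$. Vink, Barkema and van der Weg [4] used much larger networks and found three lines:

- $3.0\Delta\theta-6.5$ with the polarizability model of Alben *et al.* [5];
- $3.7\Delta\theta-13.3$ with the model of Marinov and Zotov (MZ) [6];
- $3.3\Delta\theta+9.2$, their preferred result, with a measured coupling parameter.

A half-width of 40 cm$^{-1}$ thus corresponds to 15.5°, 14.4° or 9.3°.

Roura *et al.* [7] reviewed the calibrations and removed part of the disagreement by unifying definitions. They noted the common slope, and left open whether a single relation exists that is independent of microstructure. Later first-principles work calibrated the peak position against strain [8]. To our knowledge, no relation between the spectrum and $\Delta\theta$ has been shown to hold for all networks.

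In this paper we derive such relations, for the integrated intensity and for the mean frequency. We also calculate the slope of the width relation, and show by example that the width is not a function of $\Delta\theta$ alone.

Several ingredients are known. Intensity sum rules based on the completeness of normal modes go back to Crawford [9]. Weaire and Alben [10] showed that central forces collapse the TO band of perfect tetrahedra to a single frequency. Alben *et al.* [5] noted that two of their three Raman mechanisms vanish for perfect tetrahedra. Central-force theories of oxide glasses and their Raman spectra were developed in Refs. [11,12], and projection onto stretching subspaces has recently been applied to silica [13]. What we add is the explicit dependence on bond-angle disorder.

Section II describes the networks and the spectra. Section III contains the relations and their derivations, and Sec. IV the conclusions. All results are analytical. Angles are in radians unless stated otherwise.

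## II. Method

### A. Networks

We consider a connected periodic network of $N$ atoms of mass $m$, with at most one bond between any two atoms. Each atom has four bonds unless stated otherwise. The unit vectors $\mathbf n_i$ point from atom $l$ to its neighbors, and the label $l$ is often omitted. For $i\ne j$ we write

$$c_{ij}=\mathbf n_i\cdot\mathbf n_j=-\tfrac13+\delta_{ij},\qquad \epsilon=\max|\delta_{ij}|.$$

The constants in all error terms are independent of the network, except in the explicit examples, where the cell is fixed.

Brackets denote averages over the $6N$ bond angles. Let $x$ be the deviation of an angle from the tetrahedral value, so that $\Delta\theta^2=\langle x^2\rangle$ and $\delta=-\frac{2\sqrt2}{3}\sin x+\frac13(1-\cos x)$. We define

$$\Theta^2\equiv\tfrac98\langle\delta^2(1-\delta)\rangle=\Delta\theta^2+\tfrac{5}{6\sqrt2}\langle x^3\rangle-\tfrac{77}{96}\langle x^4\rangle+\dots \tag{1}$$

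Equivalently, $1-3\Theta^2=\frac34+\frac{45}{32}\langle\cos\theta\rangle+\frac{27}{32}\langle\cos3\theta\rangle$. For Gaussian $x$ with zero mean,

$$1-3\Theta^2=\tfrac34+\tfrac{23}{32}e^{-9\Delta\theta^2/2}-\tfrac{15}{32}e^{-\Delta\theta^2/2}. \tag{2}$$

We next collect some single-atom geometry. Let $\Delta$ be the $4\times4$ matrix with entries $\delta_{ij}$ and zero diagonal. Put

$$\mathbf 1=(1,1,1,1)^T,\qquad \Pi=I-\tfrac14\mathbf 1\mathbf 1^T,\qquad a=\Delta\mathbf 1,\qquad X={\rm Tr}\,\Delta^2 .$$

The six deviations split into three orthogonal parts: their mean (symmetry $A_1$), the differences between opposite angles such as $\delta_{12}-\delta_{34}$ (symmetry $T_2$), and the remainder (symmetry $E$). Accordingly $X=X_A+X_T+X_E$. Direct substitution gives

$$|a|^2=X_T+3X_A,\qquad (\mathbf 1^Ta)^2=12X_A,\qquad Y\equiv{\rm Tr}(\Pi\Delta\Pi\Delta)=X_E+\tfrac12X_T+\tfrac14X_A. \tag{3}$$

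Define $Q_i=\mathbf n_i\mathbf n_i-\frac13\mathbf I$, $S=\sum_iQ_i$ and $\mathbf p=\sum_i\mathbf n_i$. Then $a_i=\mathbf n_i\cdot\mathbf p$ and $p^2=\mathbf 1^Ta$. The scalar products of the tensors are

$$Q_i:Q_j=c_{ij}^2-\tfrac13=\tfrac89\Pi_{ij}-\tfrac23\Delta_{ij}+\Delta_{ij}^2. \tag{4}$$

Summing over $i$ and $j$ gives $X=|S|^2+\frac23p^2$. Hence $S$ and $\mathbf p$ are $O(\epsilon)$, and $X_A=p^4/12=O(\epsilon^4)$. Since $|a|^2=\frac43p^2+\mathbf p\cdot S\mathbf p$, it follows that

$$p^2=\tfrac34X_T+O(\epsilon^3),\qquad |S|^2=Y+O(\epsilon^3). \tag{5}$$

Finally, let $\eta=\sum_lX_E/\sum_lX$ be the share of $E$ distortions in the network, so that $0\le\eta\le1$. Up to $O(N\epsilon^3)$,

$$\sum_lX=\tfrac{32}{3}N\Delta\theta^2,\qquad \sum_lY=\tfrac{16}{3}(1+\eta)N\Delta\theta^2. \tag{6}$$

### B. Calculation of Raman spectra

Let $u_\nu$ be the orthonormal eigenvectors of the hessian, with frequencies $\omega_\nu$. In the conventions of Ref. [4], the reduced spectra are

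$$I_{HV}=\sum_\nu6G_\nu^2\,\delta(\omega-\omega_\nu),\qquad I_{HH}=\sum_\nu(7G_\nu^2+45A_\nu^2)\,\delta(\omega-\omega_\nu).$$

Here $A=\frac13{\rm Tr}\,\alpha$ and $G^2=\frac32|\alpha-A\mathbf I|^2$. The polarizability induced by a displacement $u$ is

$$\alpha(u)=\sum_{l,i}w_i\Big\{B_1(\mathbf u_l\cdot\mathbf n_i)Q_i+B_2\big[\tfrac12(\mathbf n_i\mathbf u_l+\mathbf u_l\mathbf n_i)-\tfrac13(\mathbf u_l\cdot\mathbf n_i)\mathbf I\big]+B_3(\mathbf u_l\cdot\mathbf n_i)\mathbf I\Big\}. \tag{7}$$

The Alben model has $w_i=1$, and Ref. [4] uses $B_1:B_2:B_3=2:0:1$. The MZ expression of Ref. [4], regrouped by atom, is also of this form, up to an overall sign. It has $B_1:B_2:B_3=1:1:\frac23$, and $w_i$ is the cube of the bond length in crystal units.

Section III A treats Eq. (7) in full. The later sections take $w_i=1$ and $B_2=0$.

The integrated spectra give the two sums

$$W_G=\sum_\nu G_\nu^2=\tfrac16\int I_{HV}\,d\omega,\qquad W_A=\sum_\nu A_\nu^2=\tfrac1{45}\int\big(I_{HH}-\tfrac76I_{HV}\big)d\omega .$$

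### C. Central forces

Relations that involve frequencies require a force field. We use unstressed springs of stiffness $k_b$ on the bonds. Let $R$ map displacements to the $2N$ bond extensions. The hessian is $R^TKR$, with $K={\rm diag}(k_b)$.

For $w_i=1$ and $B_2=0$, the traceless part of $\alpha(u)$ is $-B_1\sum_b(Ru)_bQ_b$. We write $f$ for the vector of bond tensors $Q_b$, whose norm is $\|f\|^2=4N/3$.

For equal springs $k$, the nonzero values of $\lambda=m\omega^2/k$ are eigenvalues of $M=RR^T$. An eigenvector $s$ of $M$ has HV intensity proportional to $\lambda\,|\sum_bs_bQ_b|^2$. The matrix $M$ has diagonal entries 2, and entries $c_{ij}$ between bonds that share an atom. Therefore

$$M=\lambda_0-\tfrac13\sum_l\mathbf 1_l\mathbf 1_l^T+V,\qquad \lambda_0=\tfrac83,\qquad V=\sum_l\Delta_l, \tag{8}$$

where $\mathbf 1_l$ and $\Delta_l$ act on the four bonds of atom $l$. Each row of $V$ has at most six nonzero entries, so $\|V\|\le6\epsilon$.

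For $V=0$, all vectors orthogonal to every $\mathbf 1_l$ have the frequency $\omega_0=(8k/3m)^{1/2}$. This is the TO band of Weaire and Alben [10]. Its projector $P$ depends only on the bond graph. The rank of $P$ is $N$, or $N+1$ if all rings are even. We denote by $g$ the gap between $\lambda_0$ and the next eigenvalue at $V=0$.

## III. Results

### A. Integrated Raman coupling vs. $\Delta\theta$

Define $W=W_G-\kappa W_A$, with $\kappa=(2B_1B_2+\frac52B_2^2)/B_3^2$. For the Alben weights $\kappa=0$, so $W$ is one sixth of the integrated HV spectrum. For the MZ model $\kappa=81/8$. We show that, for any hessian and any coordination numbers,

$$W=B_1^2\sum_l\Big[\tfrac89\sum_iw_i^2+\tfrac19\Big(\sum_iw_i\Big)^2-\tfrac32\sum_{i\ne j}w_iw_j\,\delta_{ij}^2(1-\delta_{ij})\Big]. \tag{9}$$

For fourfold coordination and $w_i=1$, this becomes

$$\boxed{\,W/W_c=1-3\Theta^2\,} \tag{10}$$

where $W_c=\frac{16}3B_1^2N$ is the value for the crystal.

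Because $\alpha(u)$ is linear in $u$, the sums $W_G$ and $W_A$ are the same in every orthonormal basis. We choose the basis in which one atom moves along one Cartesian unit vector $\mathbf e$. In this derivation $\mathbf p=\sum_iw_i\mathbf n_i$. Each basis vector gives $A=B_3\,\mathbf e\cdot\mathbf p$ and a traceless part $B_1T+B_2L$, where

$$T=\sum_iw_i(\mathbf e\cdot\mathbf n_i)Q_i,\qquad L=\tfrac12(\mathbf{pe}+\mathbf{ep})-\tfrac13(\mathbf e\cdot\mathbf p)\mathbf I .$$

Using $Q_i\mathbf n_i=\frac23\mathbf n_i$, the sums over the three directions are

$$\sum_{\mathbf e}|T|^2=\sum_{i,j}w_iw_j\,c_{ij}\big(c_{ij}^2-\tfrac13\big),\qquad \sum_{\mathbf e}T:L=\tfrac23p^2,\qquad \sum_{\mathbf e}|L|^2=\tfrac53p^2 .$$

Hence $W_A=B_3^2\sum_lp^2$, and

$$W_G=\tfrac32B_1^2\sum_{l}\sum_{i,j}w_iw_j\,c_{ij}\big(c_{ij}^2-\tfrac13\big)+\kappa W_A .$$

The cubic $\frac32c(c^2-\frac13)$ equals 1 for $i=j$. For $i\neq j$,

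$$\tfrac32c\big(c^2-\tfrac13\big)=\tfrac19-\tfrac32\delta^2(1-\delta).$$

This proves Eq. (9), and Eq. (10) follows from Eq. (1). The cubic is stationary exactly at the tetrahedral angle, which is why no term linear in $\delta$ appears.

As a check, take tetragonally strained diamond. Its bond directions are $(\pm\sqrt{1-t},\pm\sqrt{1-t},\pm\sqrt{1+2t})/\sqrt3$, with an even number of minus signs. Direct evaluation of $T$ gives $W/W_c=(1-t)^2(1+2t)$. Each atom has two angles with $\delta=4t/3$ and four with $\delta=-2t/3$, so Eq. (10) gives $1-3t^2+2t^3$. The two expressions agree.

Ring statistics, dihedral angles and the potential do not appear in Eq. (9). It therefore holds without scatter for samples such as those of Ref. [4], including their coordination defects, in both polarizability models.

For Gaussian angles, Eq. (2) gives $W/W_c=0.915$ at 10° and $0.844$ at 14°. Near 10°, an error of 1% in intensity corresponds to 0.6°.

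### B. Raman TO peak width vs. $\Delta\theta$

We take equal central springs. Let $\sigma$ be the intensity-weighted standard deviation of the frequency over the TO modes, that is, the highest ${\rm Tr}\,P$ modes. For $\epsilon\le g/24$ we show that

$$\boxed{\,\frac{\sigma^2}{\omega_0^2}=\frac{(1+\eta)(1+\chi)}{12}\,\Delta\theta^2+O(\epsilon^3/g),\qquad -1\le\chi\le2\,} \tag{11}$$

The coefficient $\chi$, defined in Eq. (15), measures correlations of the distortions. It vanishes when they are uncorrelated, and both bounds are attained.

*Reduction to the TO subspace.* By Eq. (8),

$$v\equiv(M-\lambda_0)f=\sum_le_l,\qquad (e_l)_i=\sum_j\delta_{ij}Q_j-\tfrac13S. \tag{12}$$

Thus $\|v\|^2=O(N\epsilon^2)$. The calculation of Sec. III A gives $\langle f,Mf\rangle=\|R^Tf\|^2=\lambda_0\|f\|^2(1-3\Theta^2)$, so $\langle f,v\rangle=O(N\epsilon^2)$.

Let $P'$ project on the TO modes of $M$. These lie within $6\epsilon$ of $\lambda_0$, and all other modes lie at least $3g/4$ below $\lambda_0$. Apply $(1-P')(M-\lambda_0)^{-1}$ to Eq. (12) and to the identity $(M-\lambda_0)P=VP$. This gives

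$$\|(1-P')f\|\le\frac{4\|v\|}{3g},\qquad \|P-P'\|=\|(1-P')P\|\le\frac{8\epsilon}{g},$$

where the equality holds because $P$ and $P'$ have equal rank.

The TO modes therefore carry a fraction $1-O(\epsilon^2/g^2)$ of $\|f\|^2$. Their first moment about $\lambda_0$ is $\langle P'f,v\rangle=O(N\epsilon^2/g)$. Their second moment is $\|P'v\|^2=\|Pv\|^2+O(N\epsilon^3/g)$.

Across the band, the factor $\lambda$ in the intensity is constant and $d\omega/d\lambda=3\omega_0/16$, both to relative order $\epsilon$. Hence

$$\frac{\sigma^2}{\omega_0^2}=\Big(\frac3{16}\Big)^2\frac{\|Pv\|^2}{\|f\|^2}+O(\epsilon^3/g). \tag{13}$$

*Evaluation.* This step needs no gap. Since $P\mathbf 1_l=0$, we have $Pv=P\sum_ly_l$ with $y_l=\Pi e_l=\Pi\Delta_lf$. Let $H_l$ be the $4\times4$ matrix with entries $(y_l)_i:(y_l)_j$. Equation (4) gives

$${\rm Tr}\,H_l=\tfrac89Y_l+O(\epsilon^3). \tag{14}$$

Let $P_l$ be the block of $P$ on the bonds of atom $l$. It annihilates $\mathbf 1$. Also $\sum_l{\rm Tr}\,P_l=2\,{\rm Tr}\,P$, because each bond belongs to two atoms. The average of $P_l$ over atoms and bond labelings is therefore $\frac23\Pi$ for every graph, apart from a factor $1+1/N$ when all rings are even.

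Separating this average gives $\|Pv\|^2=\frac23(1+\chi)\sum_l{\rm Tr}\,H_l$, with

$$\chi=\frac{\sum_l{\rm Tr}\big[(P_l-\frac23\Pi)H_l\big]+\sum_{l\ne l'}\langle y_l,Py_{l'}\rangle}{\frac23\sum_l{\rm Tr}\,H_l}. \tag{15}$$

Each bond receives two contributions in $\sum_ly_l$, so $0\le\|Pv\|^2\le2\sum_l{\rm Tr}\,H_l$. This gives $-1\le\chi\le2$. Inserting Eqs. (6) and (14) into Eq. (13) yields Eq. (11).

*The slope.* The first sum in Eq. (15) is the covariance between the distortion of an atom and its place in the graph. The second contains only products of distortions of different atoms. We call the distortions uncorrelated if both sums vanish. In that case

$$\sigma=\omega_0\,\Delta\theta\,\sqrt{(1+\eta)/12} \tag{16}$$

at leading order, whatever the ring statistics.

Take $\omega_0=500$ cm$^{-1}$, close to the calculated peak in Ref. [4], and a Gaussian line, for which $\Gamma/2=1.177\sigma$. The slope of $\Gamma/2$ is then between 3.0 cm$^{-1}$ per degree ($\eta=0$) and 4.2 ($\eta=1$). Equal amplitudes in the five $E$ and $T_2$ distortions give $\eta=2/5$ and a slope of 3.5. The fitted slopes are 3.0 [2] and 3.0, 3.7 and 3.3 [4].

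A constant coupling parameter would instead give the first-order variance ${\rm Tr}(PVP)^2/N$ in $\lambda$. If one drops the terms with $l\ne l'$ and sets $P_l=\frac23\Pi$, this is $\frac49\sum_lY_l/N$, which again leads to Eq. (16).

These results suggest why the slope changed so little between the mostly even-ring models of Ref. [2] and the networks of Ref. [4]. The numerical comparison is, however, an extrapolation. It neglects bending forces and correlations, and real *a*-Si does not satisfy $\epsilon\le g/24$.

*Two networks with the same bond angles.* Along a cubic axis $z$, diamond is a stack of zigzag chains that run alternately along two perpendicular directions, $x$ and $y$. Rotate all $x$ chains of a given layer about their own axes by an angle $\phi$, and translate the $y$ chains so that no bond is stretched. The bonds at a lower atom of an $x$ chain become

$$\mathbf n_{1,2}=(\pm\sqrt2,\ \sin\phi,\ \cos\phi)/\sqrt3,\qquad \mathbf n_{3,4}=(0,\ \pm\sqrt2,\ -1)/\sqrt3 .$$

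At an upper atom they are the negatives of these vectors. At both,

$$\delta_{12}=\delta_{34}=0,\qquad \delta_{13}=\delta_{23}=\tfrac13(1-\cos\phi+\sqrt2\sin\phi),\qquad \delta_{14}=\delta_{24}=\tfrac13(1-\cos\phi-\sqrt2\sin\phi).$$

In network U every layer of $x$ chains has the tilt $\phi$. In network A the tilts alternate between $\phi$ and $-\phi$. The two networks have the same graph, the same bond lengths and exactly the same bond-angle distribution. At leading order, $\Delta\theta=|\phi|/\sqrt6$ and $\eta=0$.

Network U is a two-atom crystal. Its Raman modes have $m\omega^2/2k$ equal to the eigenvalues of

$$\sum_i\mathbf n_i\mathbf n_i=\tfrac43\big[\mathbf I+\tfrac\phi2(\hat{\mathbf y}\hat{\mathbf z}+\hat{\mathbf z}\hat{\mathbf y})\big]+O(\phi^2). \tag{17}$$

At leading order, three lines of equal strength lie at $\omega^2/\omega_0^2=1$ and $1\pm\phi/2$. Hence $\sigma=\omega_0\Delta\theta/2$, which is the case $\chi=2$.

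For network A, take $s$ in the range of $P$, so that $s_1+s_2=-(s_3+s_4)$ at every atom. To first order, an atom with tilt $\phi$ contributes to $s^TVs$ the amount

$$\tfrac{2\sqrt2}{3}\phi\,(s_1+s_2)(s_3-s_4)=-\tfrac{2\sqrt2}{3}\phi\,(s_3^2-s_4^2).$$

Each $y$ bond has the same label, 3 or 4, at both ends, and its ends have opposite tilts. The contributions cancel, so $PVP=O(\phi^2)$. The whole TO band then has width $O(\Delta\theta^2)$, whatever the coupling parameter. This is the case $\chi=-1$.

The contrast survives bending forces. Add equal springs on all $\cos\theta_{ij}$, unstressed in the given geometry.

- In U they add to the optical modes a matrix proportional to $\sum_{i<j}(1-c_{ij})^2(\mathbf n_i+\mathbf n_j)(\mathbf n_i+\mathbf n_j)$. To first order this is $\frac{32}9$ times Eq. (17), so the relative splitting is unchanged.
- In A, reversing $\phi$ amounts to a lattice translation of diamond. The first-order change of the hessian is odd under this translation, while the Raman triplet is even. The splitting is again $O(\phi^2)$, provided no other mode of the cell is degenerate with the triplet.

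Within these models, the answer to the question left open in Ref. [7] is therefore negative: even the full bond-angle distribution does not determine the TO width. The examples are distorted crystals, so they do not rule out an approximate relation among similarly prepared samples.

Equation (11) also gives the leading-order bound $\sigma\le\omega_0\Delta\theta/\sqrt2$. The tetragonal crystal of Sec. III A attains it. That crystal has $\Delta\theta=|t|$ at leading order, and three equally strong lines at $\omega^2/\omega_0^2=1+2t,\ 1-t,\ 1-t$.

### C. Mean Raman frequency vs. $\Delta\theta$

In contrast to the width, the mean frequency obeys an exact law. We weight frequencies by $I_{HV}/\omega^2$, which is the shape of the Stokes spectrum in the classical limit, and denote such averages by a bar. The stiffnesses $k_b$ may be arbitrary and may be correlated with the angles. Let $\omega_0^2=8k_h/3m$, where $k_h$ is their harmonic mean. If the network has no state of self-stress, then

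$$\boxed{\,\overline{\omega^2}\equiv\frac{\int I_{HV}\,d\omega}{\int I_{HV}\,\omega^{-2}\,d\omega}=\omega_0^2\,(1-3\Theta^2)\,} \tag{18}$$

This holds to all orders in the disorder and requires no absolute intensity.

The hypothesis is mild. A self-stress is a nonzero set of bond tensions with $\sum_is_i\mathbf n_i=0$ at every atom. If no three bonds of an atom are coplanar, this condition fixes the ratios of its four tensions. A self-stress can then exist only if these ratios multiply to 1 around every ring. One ring that fails the test excludes it.

To derive Eq. (18), define $s_\nu=K^{1/2}Ru_\nu/(\sqrt m\,\omega_\nu)$ for $\omega_\nu>0$. These vectors are orthonormal. Without self-stress $R$ has rank $2N$, so they form a basis of bond space. Modes of zero frequency stretch no bond and are inactive. Therefore

$$\sum_\nu\frac{G_\nu^2}{\omega_\nu^2}=\tfrac32B_1^2m\sum_\nu\Big|\sum_b\frac{s_{\nu b}\,Q_b}{\sqrt{k_b}}\Big|^2=\tfrac32B_1^2m\sum_b\frac{|Q_b|^2}{k_b}=\frac{2NB_1^2m}{k_h}.$$

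Dividing $W_G$ from Eq. (10) by this sum gives Eq. (18).

Suppose a positive semidefinite term, such as unstressed bending springs, is added to the hessian. The Gram matrix of the $s_\nu$ is then bounded by the identity, and the second equality above becomes an upper bound. In that case $\overline{\omega^2}\ge\omega_0^2(1-3\Theta^2)$.

The mean in Eq. (18) includes the low-frequency wing of the spectrum. It is not the peak position fitted in Ref. [4].

The variance of the whole spectrum also follows, and it needs no gap. For equal springs and no self-stress, the mean square of $\lambda-\lambda_0$ is exactly $\|v\|^2/\|f\|^2$. Splitting $e_l$ into its parts orthogonal and parallel to $\mathbf 1$ gives

$$|e_l|^2={\rm Tr}\,H_l+\tfrac14\Big|\sum_ja_jQ_j-\tfrac43S\Big|^2 .$$

By Eqs. (3)–(5), up to $O(\epsilon^3)$,

$$\Big|\sum_ja_jQ_j\Big|^2=\tfrac89X_T,\qquad \sum_ja_jQ_j:S=-\tfrac23X_T,\qquad |S|^2=Y .$$

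With Eq. (14), these give $|e_l|^2=\frac43Y+\frac23X_T=\frac43X$ to the same accuracy.

Write $\|v\|^2=(1+\rho)\sum_l|e_l|^2$, where $\rho\in[-1,1]$ is the correlation coefficient of the two contributions to a bond. The mean of $\lambda-\lambda_0$ is $O(\epsilon^2)$ by Eq. (18). Equation (6) then yields

$$\frac{\overline{\omega^4}-(\overline{\omega^2})^2}{\omega_0^4}=\tfrac32(1+\rho)\,\Delta\theta^2+O(\epsilon^3). \tag{19}$$

The rms width of the whole spectrum is thus linear in $\Delta\theta$ at fixed $\rho>-1$. Its coefficient involves a single nearest-neighbor correlation and is independent of $\eta$.

### D. Raman HH/HV intensity ratio vs. $\Delta\theta$

Since $\sum_lp^2=12N\langle\delta\rangle$, the results of Sec. III A give, for any potential,

$$\Lambda\equiv\frac{\int I_{HH}\,d\omega}{\int I_{HV}\,d\omega}-\frac76=\frac{135}{8}\,\frac{B_3^2}{B_1^2}\,\frac{\langle\cos\theta\rangle+\frac13}{1-3\Theta^2}. \tag{20}$$

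By Eqs. (5) and (6), the leading term is

$$\Lambda=\frac{45}{4}\,\frac{B_3^2}{B_1^2}\,(1-\eta)\,\Delta\theta^2 .$$

The ratio therefore measures the $T_2$ distortions alone, and gives a leading-order lower bound on $\Delta\theta$. It also supplies the unknown $\eta$ in Eq. (16). For uncorrelated distortions and central forces, elimination of $\eta$ gives at leading order

$$\Delta\theta^2=6\,\frac{\sigma^2}{\omega_0^2}+\frac{2}{45}\,\frac{B_1^2}{B_3^2}\,\Lambda . \tag{21}$$

Equations (10) and (20) contain all the information in the spectra that is independent of the hessian. To see this, choose the hessian that gives every mode except the translations the same frequency. Both spectra collapse to one line, with weights fixed by $W_G$ and $W_A$. Any quantity that is the same for all hessians must therefore be a function of these two numbers.

The tetragonal crystal has $W_A=0$ for every $t$. An intensity reference is thus unavoidable if $\Delta\theta$ is to be found without assumptions about the forces.

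## IV. Conclusions

We have obtained two exact relations between the Raman spectrum and the bond angles of *a*-Si. The integrated intensity is $1-3\Theta^2$ times that of the crystal, for every potential. Equation (9) extends this to coordination defects and to the MZ model. For central forces, the mean squared frequency carries the same factor. Unlike the fitted lines in current use, these relations have no adjustable offset and no scatter between networks.

For the TO width, the leading-order result is $\sigma=\omega_0\Delta\theta\,[(1+\eta)(1+\chi)/12]^{1/2}$. With uncorrelated distortions it is independent of ring statistics and gives slopes in the range found by simulation. Correlations can change it by any factor from 0 to $\sqrt3$. The usual width relation is therefore a statistical property of a class of samples.

Some limitations remain. We have not derived the intercept of the width relation or determined $\chi$ for realistic networks, and we have made no numerical or experimental test. The exact relations assume the polarizability of Eq. (7) with fixed parameters, which underestimates the measured low-frequency intensity [4]. This matters most for Eq. (18), which weights low frequencies strongly and should not be applied directly to a measured spectrum.

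## References

[1] R. Tsu, J. Gonzalez-Hernandez and F. H. Pollak, J. Non-Cryst. Solids **66**, 109 (1984).

[2] D. Beeman, R. Tsu and M. F. Thorpe, Phys. Rev. B **32**, 874 (1985).

[3] N. Maley, D. Beeman and J. S. Lannin, Phys. Rev. B **38**, 10611 (1988).

[4] R. L. C. Vink, G. T. Barkema and W. F. van der Weg, Phys. Rev. B **63**, 115210 (2001); arXiv:cond-mat/0005255.

[5] R. Alben, D. Weaire, J. E. Smith Jr. and M. H. Brodsky, Phys. Rev. B **11**, 2271 (1975).

[6] M. Marinov and N. Zotov, Phys. Rev. B **55**, 2938 (1997).

[7] P. Roura, J. Farjas and P. Roca i Cabarrocas, J. Appl. Phys. **104**, 073521 (2008).

[8] D. A. Strubbe, E. C. Johlin, T. R. Kirkpatrick, T. Buonassisi and J. C. Grossman, Phys. Rev. B **92**, 241202(R) (2015).

[9] B. Crawford Jr., J. Chem. Phys. **20**, 977 (1952).

[10] D. Weaire and R. Alben, Phys. Rev. Lett. **29**, 1505 (1972).

[11] P. N. Sen and M. F. Thorpe, Phys. Rev. B **15**, 4030 (1977).

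[12] R. M. Martin and F. L. Galeener, Phys. Rev. B **23**, 3071 (1981).

[13] N. S. Shcheblanov and A. Lemaître, arXiv:2604.17933 (2026).
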